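\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\hh}{\mathsf h}
\newcommand{\HT}{\mathfrak h}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Six-vertex tails from a loop equation]{Tails of the stochastic six-vertex model from a discrete loop equation}
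\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The height function of the stochastic six-vertex model has Tracy--Widom fluctuations. Ghosal and Silva showed, by a long Riemann--Hilbert analysis, that its tails keep the Tracy--Widom rates $\frac43\hh^{3/2}$ and $\frac1{12}\hh^3$ for deviations of size $\hh N^{1/3}$ with $\hh\le N^{1/6-\delta}$.

We give a short elementary proof. Borodin's identity reduces the problem to the length of a Schur-distributed partition. As a function of the parameter of the Schur measure, the probability that this length is at most $k$ is a distribution function. The logarithmic derivative of its density is the constant term of a discrete loop equation, and we bound it from both sides using the arithmetic--geometric mean inequality and a rank-one determinant. The sharp rates follow in the larger ranges $\hh=o(N^{2/3})$ for the upper tail and $\hh=o(N^{1/6})$ for the lower tail.
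\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A configuration of the six-vertex model can be drawn as a family of up-right lattice paths that share no edges. For the stochastic weights of Gwa and Spohn \cite{GwaSpohn}, these paths can be sampled one vertex at a time, and the model becomes a random growth process in the Kardar--Parisi--Zhang (KPZ) class. We consider it in the quadrant with step initial condition. Its height function $\HT(M,n)$ counts the paths that pass through the vertex $(M,n)$ or to its right.

Borodin, Corwin and Gorin \cite{BCG} found the limit shape $\Hc$ of the height function. They also proved that, for $(x,y)$ in the \emph{liquid region} where $\Hc$ is curved, and for an explicit $\sigma=\sigma(x,y)>0$, the negative of
\begin{equation}\label{eq:rescaled}
\mathfrak H_N:=\frac{\HT(\lfloor Nx\rfloor,\lfloor Ny\rfloor)-N\Hc(x,y)}{\sigma N^{1/3}}
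\end{equation}
converges in law to the GUE Tracy--Widom distribution. The upper and lower tails of that distribution decay with rates $\frac43\hh^{3/2}$ and $\frac1{12}\hh^3$. Ghosal and Silva \cite[Theorems A and B]{GS} showed that these rates also hold at finite $N$, with $\hh$ allowed to grow like a power of $N$. The purpose of this paper is to prove their result by elementary means, in the following form.

\begin{mainthm}\label{thm:A}
Fix $(x,y)$ in the liquid region and $\varepsilon>0$. There is $\hh_0>0$ such that
\[
\exp\Big(-(1+\varepsilon)\tfrac43\hh^{3/2}\Big)\le\P(\mathfrak H_N\le-\hh)\le\exp\Big(-(1-\varepsilon)\tfrac43\hh^{3/2}\Big)
\]
whenever $\hh_0\le\hh\le N^{2/3}/\hh_0$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Fix $(x,y)$ in the liquid region and $\varepsilon>0$. There is $\hh_0>0$ such that
\[
\exp\Big(-(1+\varepsilon)\tfrac1{12}\hh^{3}\Big)\le\P(\mathfrak H_N\ge\hh)\le\exp\Big(-(1-\varepsilon)\tfrac1{12}\hh^{3}\Big)
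\]
whenever $\hh_0\le\hh\le N^{1/6}/\hh_0$.
\end{mainthm}

As is customary, the tails are named after those of $-\mathfrak H_N$, so that Theorem~\ref{thm:A} concerns the upper tail. In \cite{GS} both estimates are stated for $\hh_0\le\hh\le N^{1/6-\delta}$ with $\delta>0$ fixed. After enlarging $\hh_0$, that range is contained in both of ours. Ghosal and Silva deduce the estimates from asymptotics of multiplicative statistics of general discrete orthogonal polynomial ensembles \cite[Theorems C and D]{GS}, which require five nonlinear steepest descent analyses. Our proof bypasses those general asymptotics, and we do not reprove them.

Sharp moderate deviations in the lower tail have mostly been obtained by Riemann--Hilbert methods, even at zero temperature. Examples are the works of Baik, Deift, McLaughlin, Miller and Zhou \cite{BDMMZ} on geometric last passage percolation and of L\"owe, Merkl and Rolles \cite{LMR} on increasing subsequences. For the Hermite and Laguerre ensembles, tridiagonal models give another route \cite{BBBK}. For the stochastic six-vertex model, Drillick and Haunschmid-Sibitz \cite{DHS} proved tail bounds that are not sharp, and Das, Liao and Mucciconi \cite{DLM} proved a lower tail large deviation principle.

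Like \cite{GS,DHS,DLM}, we start from the identity of Borodin \cite{Borodin} and Borodin--Olshanski \cite{BO}. It expresses a $q$-Laplace transform of $\HT$ through the holes of a Schur measure. In the ranges of Theorems~\ref{thm:A} and \ref{thm:B} only the first hole matters, and its position is determined by the length $\ell(\lambda)$ of the random partition $\lambda$. So we have to estimate $\P(\ell(\lambda)\le k)$.

We keep $k$ fixed and vary the parameter of the Schur measure. The probability then becomes a distribution function, with a density that we call $f(s)$ after rescaling. A discrete loop equation expresses $f'/f$ through a sum of two positive terms, which contain the expectations $\E Y$ and $\E Y^{-1}$ of a single observable $Y$. We never compute these expectations. Their product is at least $1$, and the sum is at least twice the geometric mean of its terms, which bounds $f'/f$ from below. The product is also close to $1$, because it is the determinant of a small rank-one perturbation of the identity, and this bounds $f'/f$ from above. Up to factors $1+o(1)$, the result is
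\[
\sup_{v>0}\Big(-sv-v^2-\frac1v\Big)\le\frac{f'(s)}{f(s)}\le
\begin{cases}s^2/4,&s\le0,\\-2\sqrt s,&s\ge0.\end{cases}
\]
The two sides differ by a bounded amount, and integration gives the constants $\frac1{12}$ and $\frac43$. The argument uses no equilibrium measure, no kernel asymptotics and no steepest descent. It does not use the Tracy--Widom limit either.

\section{Statement of precise results}

\subsection{The stochastic six-vertex model}

Fix $q,\kappa\in(0,1)$. One path enters each vertex $(1,j)$ of $\Z_{>0}^2$ from the left, and none enters the quadrant from below. A vertex reached by two paths sends one up and one to the right. A path that reaches a vertex alone goes straight with probability
\[
\frac{1-\kappa}{1-q\kappa}\quad\text{if it comes from the left},\qquad
\frac{q(1-\kappa)}{1-q\kappa}\quad\text{if it comes from below},
\]
and turns otherwise, independently of all earlier choices.\footnote{These are the weights of \cite[Section 2 and Example 4.3]{Borodin}, with $\kappa=q^{-1/2}u^{-1}$ in the notation of \cite{GS}. Table 1 of \cite{GS} attaches the same two probabilities to the opposite directions. The assignment given here is the one for which the identity and the limit shape used in \cite{GS} hold.}

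The liquid region is $\{(x,y)\in(0,\infty)^2:\kappa<x/y<1/\kappa\}$. For such a point,
\[
U:=\sqrt x-\sqrt{\kappa y}\qquad\text{and}\qquad V:=\sqrt y-\sqrt{\kappa x}
\]
are positive, and the constants in \eqref{eq:rescaled} are
\begin{equation}\label{eq:constants}
\Hc=\frac{V^2}{1-\kappa},\qquad \sigma=\frac{\kappa^{1/6}(UV)^{2/3}}{(1-\kappa)(xy)^{1/6}}.
\end{equation}
At $(x,y)=(\nu,1)$ they equal the constants $\mathsf a_\nu$ and $\mathsf c_\nu$ of \cite{GS}. From now on $q,\kappa,x,y$ are fixed, and
\[
m:=\lfloor Nx\rfloor-1,\qquad n:=\lfloor Ny\rfloor,\qquad \HT:=\HT(m+1,n),\qquad \Lambda:=\sigma N^{1/3}.
\]
Limits are taken along an arbitrary sequence of pairs $(N,\hh)$ with $N\to\infty$ and $\hh\to\infty$, and $a\sim b$ means $a/b\to1$.

\begin{theorem}[Upper tail]\label{thm:upper}
If $\hh=o(N^{2/3})$, then $\log\P(\HT\le N\Hc-\hh\Lambda)\sim-\frac43\hh^{3/2}$.
\end{theorem}

\begin{theorem}[Lower tail]\label{thm:lower}
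If $\hh=o(N^{1/6})$, then $\log\P(\HT\ge N\Hc+\hh\Lambda)\sim-\frac1{12}\hh^{3}$.
\end{theorem}

If Theorem~\ref{thm:A} failed for some $\varepsilon$, then counterexamples for $\hh_0=1,2,\dots$ would form a sequence contradicting Theorem~\ref{thm:upper}. In the same way, Theorem~\ref{thm:lower} implies Theorem~\ref{thm:B}.

\subsection{The Schur measure and its connection to the six-vertex model}

For $t\in(0,1)$, the Cauchy identity for Schur polynomials shows that
\begin{equation}\label{eq:schur}
\mathbf P_t(\lambda):=(1-t)^{mn}\,t^{|\lambda|}\,s_\lambda(1^m)\,s_\lambda(1^n)
\end{equation}
is a probability measure on partitions. It is supported on those whose number $\ell(\lambda)$ of nonzero parts is at most $\min(m,n)$. The set of \emph{holes} of $\lambda$, and its first element, are
\[
\mathcal X^\circ:=\Z_{\ge0}\setminus\{\lambda_i+n-i:1\le i\le n\},\qquad \xi:=\min\mathcal X^\circ=n-\ell(\lambda).
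\]
The following exact identity is the only result about the six-vertex model that we quote. It holds for all $m,n\ge1$, so the cases $x>y$ and $x\le y$ need no separate treatment.

\begin{prop}[{Borodin \cite[Example 4.3 and Corollary 4.4]{Borodin}}]\label{prop:borodin}
If $\lambda$ has law $\mathbf P_\kappa$, then for every $\zeta>0$,
\[
\E\prod_{j\ge\HT}\frac1{1+\zeta q^{j}}=\E\prod_{j\in\mathcal X^\circ}\frac1{1+\zeta q^{j}}.
\]
\end{prop}

The work of the paper lies in the next statement.

\begin{theorem}[Tails of the first hole]\label{thm:hole}
If $\hh=o(N^{2/3})$, then
\[
\log\mathbf P_\kappa(\xi<N\Hc-\hh\Lambda)\sim-\tfrac43\hh^{3/2},\qquad
\log\mathbf P_\kappa(\xi\ge N\Hc+\hh\Lambda)\sim-\tfrac1{12}\hh^{3}.
\]
\end{theorem}

\subsection{Further connections}

The comparison of $\HT$ with $\xi$ goes back to Borodin \cite[Section 5]{Borodin}. It was used for tail bounds by Aggarwal, Corwin and Ghosal \cite{ACG} for ASEP, and in \cite{DHS} for the present model. Lemma~\ref{lem:compare} below is a version of it; see also \cite[Section 3.2]{GS}. Theorem~\ref{thm:hole} is of the type known for geometric last passage percolation \cite{BDMMZ}, and what we contribute is its proof.

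The loop equation is Nekrasov's \cite{Nekrasov}, in the form given by Borodin, Gorin and Guionnet \cite[Theorem 1.1]{BGG}. We repeat their cancellation of residues. Reading a discrete gap probability as a distribution function in the parameter is suggested by dualities with continuous ensembles \cite{BO,BCMS}, although we use no such duality.

For continuous $\beta$-ensembles, Borot, Eynard, Majumdar and Nadal \cite{BEMN} studied the lower tail through loop equations with a hard wall. The recent preprint \cite{TWall} determines the unknown wall term by evaluating the loop equation at a zero of its linear coefficient. Our point $z_*$ in the proof of Proposition~\ref{prop:bounds} is a discrete counterpart of that zero. Here the equation is written for the density instead of the distribution function, so one set of inequalities covers both tails and the region between them.

\subsection{Outline of the proof and organization of the paper}

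Section~\ref{sec:transfer} deduces Theorems~\ref{thm:upper} and \ref{thm:lower} from Theorem~\ref{thm:hole}. Section~\ref{sec:loop} derives the loop equation, and Section~\ref{sec:bounds} extracts three inequalities from it. Both of these sections work at finite size. Section~\ref{sec:asymp} rescales and integrates the inequalities.

\section{Proof of Theorems~\ref{thm:upper} and \ref{thm:lower}}\label{sec:transfer}

\begin{lemma}[Comparison with the first hole]\label{lem:compare}
For all $a\in\R$ and $r>0$,
\[
\mathbf P_\kappa(\xi\ge a+2r)-\frac{2q^r}{1-q}\le\P(\HT\ge a)\le\mathbf P_\kappa(\xi\ge a-2r)+\frac{2q^r}{1-q}.
\]
\end{lemma}

\begin{proof}
For every nonempty $J\subset\Z_{\ge0}$ and every $z\in\R$,
\[
\ind\{\min J\ge z+r\}-\frac{q^r}{1-q}\le\prod_{j\in J}\frac1{1+q^{j-z}}\le\ind\{\min J\ge z-r\}+q^r.
\]
Indeed, the product lies in $[0,1]$, is at least $1-\sum_{j\in J}q^{j-z}$, and is at most $q^{z-\min J}$. By Proposition~\ref{prop:borodin} it has the same expectation for $J=\{\HT,\HT+1,\dots\}$ as for $J=\mathcal X^\circ$. The choice $z=a+r$ gives the first claimed inequality, and $z=a-r$ gives the second.
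\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and \ref{thm:lower}, assuming Theorem~\ref{thm:hole}]
If $\hh=o(N^{1/6})$, we can choose $r$ with $\hh^3=o(r)$ and $r=o(\hh\Lambda)$. Apply Lemma~\ref{lem:compare} with $a=N\Hc+\hh\Lambda$. Since $a\pm2r=N\Hc+(1+o(1))\hh\Lambda$, Theorem~\ref{thm:hole} shows that both probabilities involving $\xi$ equal $\exp(-(1+o(1))\hh^3/12)$. The term $q^r$ is negligible in comparison, and Theorem~\ref{thm:lower} follows.

If $\hh=o(N^{2/3})$, we can choose $r$ with $\hh^{3/2}=o(r)$ and $r=o(\hh\Lambda)$. Take $a=\lfloor N\Hc-\hh\Lambda\rfloor+1$ and pass to complementary events in Lemma~\ref{lem:compare}. The same reasoning gives Theorem~\ref{thm:upper}.
\end{proof}

\begin{remark}
The choice of $r$ is the only place where the exponent $1/6$ appears.
\end{remark}

\section{A loop equation for the density}\label{sec:loop}

In this section and the next, fix an integer $k\ge1$ such that $A:=m-k$ and $B:=n-k$ are at least $2$. For $\theta>0$, set
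\[
t=\ee^{-\theta},\qquad F(\theta):=\mathbf P_t(\ell(\lambda)\le k),\qquad b:=k-t(m+n-k).
\]
We use two ensembles of $k$ particles $p_1>\dots>p_k$ on $\Z$, indexed by $\tau\in\{0,1\}$. Let
\[
w_\tau(j):=\frac{(j+A)!\,(j+B)!}{(j-\tau)!\,(j+\tau)!}\,t^j\quad(j\ge\tau),\qquad w_\tau(j):=0\quad(j<\tau).
\]
Write $\E_\tau$ for expectation under the probability measure $Z_\tau^{-1}\Delta(p)^2\prod_iw_\tau(p_i)$, where $\Delta(p)=\prod_{i<j}(p_i-p_j)$ and $Z_\tau$ is the normalizing sum. Also put $|p|:=\sum_ip_i-\binom k2$.

Partitions with $\ell(\lambda)\le k$ correspond to configurations with $p_k\ge0$ through $p_i=\lambda_i+k-i$, and then $|\lambda|=|p|$. Weyl's formula
\[
s_\lambda(1^m)=\prod_{1\le i<j\le m}\frac{\lambda_i-\lambda_j+j-i}{j-i}
\]
shows that $s_\lambda(1^m)$ is a constant multiple of $\Delta(p)\prod_i(p_i+A)!/p_i!$. The same holds with $n,B$ in place of $m,A$. Hence, for some $C>0$ independent of $t$,
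\begin{equation}\label{eq:G}
F=G_0,\qquad\text{where}\quad G_\tau(\theta):=C(1-t)^{mn}\,t^{-\binom k2}Z_\tau.
\end{equation}
Differentiation in $\theta$ gives
\begin{equation}\label{eq:Gprime}
(1-t)\,G_\tau'/G_\tau=tmn-(1-t)\,\E_\tau|p|.
\end{equation}

The summand of $Z_0$ is $t^{\sum p_i}$ times a polynomial of degree $k(k-1+A+B)$ in $k$ variables. So $Z_0=O(\theta^{-k(k+A+B)})$ as $\theta\to0$. Since $mn=AB+k(k+A+B)$, we get $F(0+)=0$. Moreover $F\ge(1-t)^{mn}$, so $F(\infty)=1$.

Our observable is
\[
Y(z):=\prod_{i=1}^k\frac{z+p_i+1}{z+p_i}.
\]

\begin{prop}[Loop equation]\label{prop:loop}
The function $g:=F'$ is a strictly positive probability density on $(0,\infty)$. With $\psi:=(1-t)g'/g$, we have for all $z>-1$
\begin{equation}\label{eq:loop}
(z^2-1)\,\E_1Y(z)+t(A-z)(B-z)\,\E_1\frac1{Y(z)}=(1+t)z^2+bz+\psi.
\end{equation}
\end{prop}

\begin{proof}
For complex $z$, consider
\[
R_\tau(z):=(z^2-\tau)\,\E_\tau Y(z)+t(A-z)(B-z)\,\E_\tau\frac1{Y(z)}.
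\]
The functions $Y^{\pm1}$ have only simple poles, and $|Y(z)^{\pm1}|\le(1+1/\dist(z,\Z))^k$. Thus $R_\tau$ is meromorphic with at most simple poles at the integers, and its residues can be computed termwise.

The function $Y$ has a pole at $-j$ when $j$ is occupied and $j-1$ is empty. The function $1/Y$ has one there when $j-1$ is occupied and $j$ is empty. Summing over the configuration $p'$ of the other $k-1$ particles, the residue of $Z_\tau R_\tau$ at $-j$ is
\[
\Big[(j^2-\tau)w_\tau(j)-t(j+A)(j+B)w_\tau(j-1)\Big]\sum_{p'}\Delta(p')^2\prod_{i=1}^{k-1}(p_i'-j)(p_i'-j+1)\,w_\tau(p'_i).
\]
The bracket vanishes for every $j\in\Z$, so $R_\tau$ is entire. It is $O(|z|^2)$ on circles of half-integer radius about $0$, and is therefore a polynomial of degree at most two.

To identify the polynomial, let $z\to+\infty$ in
\[
Y(z)=1+\frac kz-\frac{|p|}{z^2}+O(z^{-3}),\qquad \frac1{Y(z)}=1-\frac kz+\frac{k^2+|p|}{z^2}+O(z^{-3}).
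\]
The implied constants grow polynomially in $p$, so we may take expectations. Using \eqref{eq:Gprime}, we find
\begin{equation}\label{eq:R}
\begin{aligned}
R_\tau(z)&=(1+t)z^2+bz+tmn-(1-t)\,\E_\tau|p|-\tau\\
&=(1+t)z^2+bz+(1-t)\,G_\tau'/G_\tau-\tau.
\end{aligned}
\end{equation}

Now take $\tau=0$ and let $z\downarrow0$ in the definition of $R_0$. The first term vanishes, because $\E_0Y$ has at most a simple pole. Since $w_1(j)=w_0(j)\,j/(j+1)$ for $j\ge0$, the second term tends to $tAB\,Z_1/Z_0=tAB\,G_1/G_0$. Comparison with \eqref{eq:R} gives
\[
g=G_0'=AB\,\frac t{1-t}\,G_1>0,
\]
and $\int_0^\infty g=F(\infty)-F(0+)=1$. Taking logarithmic derivatives, $\psi=(1-t)G_1'/G_1-1$. So \eqref{eq:loop} is \eqref{eq:R} with $\tau=1$.
\end{proof}

\section{Estimates from the loop equation}\label{sec:bounds}

In this section $\E=\E_1$, so all particles lie in $\Z_{>0}$. Define
\[
\rho(z):=\E Y(z)\cdot\E\frac1{Y(z)},\qquad W:=\sum_{j\in\Z_{>0}\setminus\{p_1,\dots,p_k\}}\frac1{j(j+1)}.
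\]

\begin{lemma}\label{lem:rho}
For $z\ge0$ we have $1\le\rho(z)\le1+(z+1)^{-2}$. Moreover, $\rho(0)\le1+\E W$.
\end{lemma}

\begin{proof}
The lower bound is the Cauchy--Schwarz inequality. Let $K$ be the orthogonal projection of $\ell^2(\Z_{>0})$ onto
\[
\mathcal V:=\{P\sqrt{w_1}:P\text{ a polynomial of degree less than }k\},
\]
and let $K^\perp=I-K$. For a bounded function $\phi$, viewed also as a multiplication operator, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\E\prod_i\phi(p_i)=\det(K\phi K|_{\mathcal V}).
\end{equation}
In particular, the site $j$ is empty with probability $K^\perp(j,j)$.

Put $\phi_1(j)=1/(z+j)$ and $\phi_2(j)=1/(z+j+1)$. Then $Y=\prod_i(1+\phi_1(p_i))$ and $(1-\phi_2)(1+\phi_1)=1$. Writing the middle projection as $I-K^\perp$, we get
\[
K(1-\phi_2)K(1+\phi_1)K=K+T,\qquad T:=K\phi_2K^\perp\phi_1K.
\]
If $P\sqrt{w_1}\in\mathcal V$ and $P(-z)=0$, then $\phi_1P\sqrt{w_1}\in\mathcal V$. So $T$ vanishes on a hyperplane of $\mathcal V$, and has rank at most one. By \eqref{eq:CB},
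\[
\rho(z)=\det\big((K+T)|_{\mathcal V}\big)=1+\tr T\le1+\|T\|\le1+(z+1)^{-2}.
\]
Finally, $\tr T=\sum_{i,j}\phi_2(i)\phi_1(j)K(j,i)K^\perp(i,j)$. The terms with $i\ne j$ are nonpositive, since there $K^\perp(i,j)=-K(j,i)$. As $K(j,j)\le1$, it follows that $\tr T\le\sum_j\phi_1(j)\phi_2(j)K^\perp(j,j)$. At $z=0$ this sum is $\E W$.
\end{proof}

For $0\le z\le\min(A,B)$, let $S(z):=\sqrt{t(A-z)(B-z)}$, and set
\begin{equation}\label{eq:dc}
S_0:=S(0),\qquad d:=b-2S_0,\qquad c:=1+t-2S'(0)=1+t+\frac{t(A+B)}{S_0}.
\end{equation}

\begin{prop}\label{prop:bounds}
For every $\theta>0$, the following hold.
\begin{enumerate}
\item[(i)] $\psi\ge2\sqrt{z^2-1}\,S(z)-bz-(1+t)z^2$ for all $z\in[1,\min(A,B)]$.
\item[(ii)] $\psi\le d^2/(4c)$.
\item[(iii)] If $d\ge0$, then $\psi\le-\sqrt{d\,(b+2S_0)}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $z\in[1,\min(A,B)]$, the two terms on the left of \eqref{eq:loop} are nonnegative, and their product is $(z^2-1)S(z)^2\rho(z)$. Since $\rho\ge1$, the arithmetic--geometric mean inequality gives (i).

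The first term vanishes at $z=1$ and the second at $z=\min(A,B)$, so they are equal at some point $z_*$ in between. By Lemma~\ref{lem:rho}, their sum there is
\[
2S(z_*)\sqrt{(z_*^2-1)\rho(z_*)}\le2z_*S(z_*).
\]
The function $S$ is concave, so $S(z_*)\le S_0+S'(0)z_*$. Hence \eqref{eq:loop} gives
\begin{equation}\label{eq:star}
\psi\le-dz_*-cz_*^2,
\end{equation}
which implies (ii).

For (iii) we use \eqref{eq:loop} and its $z$-derivative at $z=0$. Write $Y=Y(0)$, $\alpha=\E Y$ and $\beta=S_0^2\,\E Y^{-1}$. The equation itself says that $\psi=\beta-\alpha$. Since $\sum_{j\ge1}\frac1{j(j+1)}=1$, we have $Y'(0)=-(1-W)Y$. The differentiated equation therefore reads
\[
b=\E\big[(1-W)(Y+S_0^2Y^{-1})\big]-t(A+B)\,\E Y^{-1}.
\]
As $Y+S_0^2Y^{-1}\ge2S_0$, we get $\alpha+\beta\ge b+2S_0\E W$. Lemma~\ref{lem:rho} gives $\alpha\beta\le S_0^2(1+\E W)$. If $d\ge0$, then $b\ge2S_0$, and so
\[
\psi^2=(\alpha+\beta)^2-4\alpha\beta\ge b^2-4S_0^2+4S_0(b-S_0)\,\E W\ge d\,(b+2S_0).
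\]
In this case $\psi<0$ by \eqref{eq:star}, and (iii) follows.
\end{proof}

\section{Asymptotic analysis and proof of Theorem~\ref{thm:hole}}\label{sec:asymp}

Assume $\hh=o(N^{2/3})$ and let $N$ be large. Take $\gamma=\hh$ for the upper tail and $\gamma=-\hh$ for the lower tail, and put $k=\lfloor n-N\Hc+\gamma\Lambda\rfloor$. With $\theta_\kappa:=\log(1/\kappa)$,
\begin{equation}\label{eq:target}
\mathbf P_\kappa(\xi\ge N\Hc-\gamma\Lambda)=F(\theta_\kappa).
\end{equation}

\subsection{Scaling step}

Regard $S_0,b,d,c$ as functions of real variables $(m,n,k,\theta)$. In $(m,n,k)$, the first three are homogeneous of degree one and the last is homogeneous of degree zero. Moreover,
\[
\partial_kd=c,\qquad\partial_\theta d=t(m+n-k)+S_0>0.
\]
At the reference point $(Nx,Ny,N(y-\Hc),\theta_\kappa)$, substitution of \eqref{eq:constants} gives
\begin{gather*}
A=\frac{NU^2}{1-\kappa},\qquad B=\frac{NV^2}{1-\kappa},\qquad S_0=\frac{N\sqrt\kappa\,UV}{1-\kappa},\\
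k=N\sqrt{\kappa xy}+S_0,\qquad\kappa(m+n-k)=N\sqrt{\kappa xy}-S_0.
\end{gather*}
In particular $A,B,k$ are of order $N$, and all our functions are smooth nearby. The second line shows that, at this point, $b=2S_0$, $\partial_\theta d=N\sqrt{\kappa xy}$ and $cS_0=(1-\kappa)N\sqrt{\kappa xy}$. Define
\[
c_0:=\frac{(1-\kappa)^2\sqrt{xy}}{UV},\qquad\omega:=\frac{1-\kappa}{c_0\Lambda^2}.
\]
By the formula for $\sigma$, the values at the reference point are then
\[
d=0,\qquad c=c_0,\qquad S_0=c_0\Lambda^3,\qquad\partial_\theta d=c_0\Lambda/\omega.
\]

The actual triple $(m,n,k)$ differs from the reference one by $(0,0,\gamma\Lambda)+O(1)$, which is $o(N)$. So $d\sim c_0\Lambda\gamma$ at $\theta=\theta_\kappa$. Since $\hh\omega\to0$, we also have $\partial_\theta d\sim c_0\Lambda/\omega$ uniformly for $|\theta-\theta_\kappa|\le4\hh\omega$. Hence $d$ has a zero $\theta_*$ in this interval. In the coordinate $s$ defined by $\theta=\theta_*+\omega s$, the point $\theta_\kappa$ corresponds to some $s_\kappa\sim\gamma$. Uniformly for $|s|\le2\hh$,
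\begin{equation}\label{eq:scaling}
t\to\kappa,\qquad c\to c_0,\qquad S_0\sim b/2\sim c_0\Lambda^3,\qquad d=(1+o(1))\,c_0\Lambda s.
\end{equation}
Let $f(s):=\omega g(\theta_*+\omega s)$, a probability density on $s>-\theta_*/\omega$. Then
\begin{equation}\label{eq:f}
F(\theta_\kappa)=\int_{s\le s_\kappa}f(s)\,\mathrm ds,\qquad\frac{f'}{f}=\frac{1-\kappa}{1-t}\cdot\frac{\psi}{c_0\Lambda^2}.
\end{equation}

\subsection{The logarithmic derivative}

Set $\Phi(s):=s^2/4$ for $s\le0$ and $\Phi(s):=-2\sqrt s$ for $s\ge0$.

\begin{lemma}\label{lem:logder}
Uniformly for $|s|\le2\hh$,
\begin{equation}\label{eq:local}
f'(s)/f(s)=(1+o(1))\,\Phi(s)+O(1).
\end{equation}
For large $N$, on the whole domain of $f$,
\begin{equation}\label{eq:global}
f'/f\ge1-\kappa\quad\text{for }s\le-4,\qquad f'/f\le-(1-\kappa)\quad\text{for }s\ge4.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} and \eqref{eq:f}, the upper bound in \eqref{eq:local} follows from Proposition~\ref{prop:bounds}(ii) for $s\le0$, and from Proposition~\ref{prop:bounds}(iii) for $s\ge0$.

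For the lower bound, let $L(z)$ be the right-hand side of Proposition~\ref{prop:bounds}(i). Take $z=\Lambda v$ with $(2\hh)^{-1/2}\le v\le\hh$. Then $z\to\infty$ and $z=o(N)$, uniformly in $v$. So
\[
2\sqrt{z^2-1}=2z-\frac{1+o(1)}z,\qquad S(z)=S_0+(S'(0)+o(1))z\sim S_0,
\]
and $L(z)=-dz-(c+o(1))z^2-(1+o(1))S_0/z$. By \eqref{eq:scaling},
\begin{equation}\label{eq:L}
\frac{L(\Lambda v)}{c_0\Lambda^2}=-(1+o(1))\,sv-(1+o(1))\Big(v^2+\frac1v\Big).
\end{equation}
Choose $v=|s|/2$ for $s\le-1$, $v=1$ for $|s|<1$, and $v=s^{-1/2}$ for $s\ge1$. In each case the right-hand side is $(1+o(1))\Phi(s)+O(1)$. This proves \eqref{eq:local}.

The bounds \eqref{eq:global} follow from monotonicity. For fixed $z\in[1,\min(A,B)]$,
\[
L(z)=2\sqrt{t(z^2-1)(A-z)(B-z)}+tz(m+n-k-z)-kz-z^2
\]
increases with $t$, and so decreases with $s$. At $s=-4$, \eqref{eq:L} gives $L(\Lambda)\sim2c_0\Lambda^2$. Hence $\psi\ge c_0\Lambda^2$ for all $s\le-4$. For $s\ge4$, Proposition~\ref{prop:bounds}(iii) gives $\psi\le-\sqrt{db}$. Both $d$ and $b$ increase with $s$, and $db\sim8c_0^2\Lambda^4$ at $s=4$. Hence $\psi\le-c_0\Lambda^2$ for all $s\ge4$. Now use \eqref{eq:f} and $0<1-t<1$.
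\end{proof}

\subsection{Proof of Theorem~\ref{thm:hole}}

By \eqref{eq:local}, the ratio $f/f(0)$ is bounded above and below on $[-4,4]$ by positive constants. By \eqref{eq:global}, it decays exponentially outside this interval, at rate at least $1-\kappa$. Since $\int f=1$, it follows that $\log f(0)=O(1)$. Integrating \eqref{eq:local}, we obtain, uniformly for $\hh/2\le s\le2\hh$,
\begin{equation}\label{eq:logf}
\log f(s)\sim-\tfrac43s^{3/2},\qquad\log f(-s)\sim-\tfrac1{12}s^3.
\end{equation}
Using \eqref{eq:global} once more, together with \eqref{eq:f},
\begin{align*}
f(s_\kappa+1)&\le1-F(\theta_\kappa)\le\frac{f(s_\kappa)}{1-\kappa}&&\text{if }\gamma=\hh,\\
f(s_\kappa-1)&\le F(\theta_\kappa)\le\frac{f(s_\kappa)}{1-\kappa}&&\text{if }\gamma=-\hh.
\end{align*}
Since $s_\kappa\sim\gamma$, Theorem~\ref{thm:hole} follows from \eqref{eq:target} and \eqref{eq:logf}. This completes the proofs of Theorems~\ref{thm:A} and \ref{thm:B}.\qed

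\end{document}
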